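\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\sigs}{\mathbf{s}}
\newcommand{\osigs}{\mathbf{s}_{-i}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\F}{\mathcal F}
\newcommand{\Top}{\mathrm{Top}}

\title{Universally Truthful Auctions with Interdependence:\\ Private Valuations and Subadditive Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study single-item auctions in the interdependent values model of Milgrom and Weber. A mechanism is universally truthful if it is a lottery over deterministic truthful mechanisms. Feldman [2026] showed that the best welfare approximation of such a mechanism is $3$, under two assumptions: the valuation functions are public, and they are submodular over signals.

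We show that either assumption can be removed, but not both. For private submodular valuations, we give a universally truthful constant-factor mechanism; the earlier constant factors were obtained with truthfulness in expectation. For public valuations that are only subadditive over signals, the optimal ratio is still exactly $3$. For private subadditive valuations, the optimal ratio with $n$ agents is $2^{\sqrt{2\log_2 n}}$ up to polylogarithmic factors, under both notions of truthfulness.
\end{abstract}

\section{Introduction}

\paragraph{Auctions with interdependence.}
In the model of Milgrom and Weber \cite{MW82}, each of $n$ agents holds a private signal $s_i\in[k]$, and her value $v_i(\sigs)$ for a good depends on all the signals. The good news an agent reports may then help a rival more than it helps her, so the efficient allocation need not be truthful.

For example, Alice and Bob compete for a mining lease. Alice has surveyed the copper, which only Bob can extract, and Bob has surveyed the zinc, which only Alice can extract. An auction that follows the reported values invites each of them to hide a good survey. A fair coin is truthful and obtains half of the optimal welfare, but with $n$ agents it guarantees only a fraction $1/n$. Eden, Feldman, Fiat, Goldner and Karlin \cite{EFFGK19} obtained a constant fraction for any $n$ when the functions $v_i$ are public and \emph{submodular over signals} (SOS).

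\paragraph{Two notions of truthfulness.}
The coin flip remains truthful after the coin is revealed: it is \emph{universally truthful}. A mechanism that is only \emph{truthful in expectation} relies on agents being risk neutral and ignorant of the coins. Loiseau, Mauras and Xu \cite{LMX26} describe the difference with a polytope. Its points are the allocation rules that are truthful in expectation, and the convex hull of its integer points gives the universally truthful ones. They show that the two sets agree when $n=2$ or $k=2$ and can differ otherwise. Feldman \cite{Fel26} then proved that the optimal universally truthful ratio for public SOS valuations is $3$.

\paragraph{Main contributions.}
We determine how far this guarantee depends on its two assumptions.
\begin{itemize}
\item An auctioneer rarely knows how each bidder turns information into value. Eden, Goldner and Zheng \cite{EGZ22} therefore introduced \emph{private} valuations, and gave an $O(\log^2 n)$-approximation under SOS. Constant factors followed \cite{EFGMM23,EFMM24}, through mechanisms that prescribe winning probabilities and are truthful in expectation. We show that a constant factor is possible with universal truthfulness.
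\item Submodularity excludes every complementarity between signals. Subadditivity only asks that two groups of signals together be worth at most the sum of their separate worths. We show that this weaker condition costs nothing when valuations are public. When they are private it costs more than any power of $\log n$, and we find the rate.
\end{itemize}

\subsection{Our results}

Valuations are nondecreasing throughout, and $\log$ is in base two. Our main result holds for the class of self-bounding valuations, which contains SOS valuations and their pointwise maxima.

\begin{theorem}\label{thm:private}
For private self-bounding valuations, and in particular for private SOS valuations, there is a universally truthful mechanism with approximation ratio at most $385$.
\end{theorem}

Randomness is needed here, since no deterministic mechanism has a finite ratio \cite[Theorem D.1]{Fel26}. The next result extends the upper bound of \cite{Fel26} to subadditive valuations, with no loss.

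\begin{theorem}\label{thm:public}
For public subadditive valuations, there is a universally truthful mechanism with approximation ratio $3$.
\end{theorem}

This is optimal: for every $n\ge3$, no universally truthful mechanism guarantees a ratio below $3$, even for valuations additive in the signals \cite[Theorem 3.9]{Fel26}. The last two results concern the case in which both assumptions are removed.

\begin{theorem}\label{thm:upper}
For private subadditive valuations, there is a universally truthful mechanism with approximation ratio $O\big(2^{\sqrt{2\log n}}\log^{3/2}n\big)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For private subadditive valuations, every mechanism that is truthful in expectation has approximation ratio $\Omega\big(2^{\sqrt{2\log n}}/\sqrt{\log n}\big)$, already with $k=O(\sqrt{\log n})$ signals.
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
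\begin{tabular}{|c|l|l|}
\cline{2-3}
\multicolumn{1}{c|}{}&\multicolumn{1}{c|}{SOS}&\multicolumn{1}{c|}{Subadditive}\\\hline
Public&$3$ \cite{Fel26}&$3$ (Theorem~\ref{thm:public})\\\hline
Private&$\Theta(1)$ (Theorem~\ref{thm:private})&$2^{\sqrt{2\log n}\,\pm\,O(\log\log n)}$ (Theorems~\ref{thm:upper} and \ref{thm:lower})\\\hline
\end{tabular}
\caption{Optimal approximation ratio of universally truthful single-item auctions.}
\end{table}

All three mechanisms use a number of value queries polynomial in $n$ and $k$. By contrast, evaluating a mechanism that is optimal for the given instance can take $\Omega(k^n)$ queries \cite{LMX26}.

Two gaps remain. We have not optimized the constant $385$, and it is far from the lower bound of $3$. We also do not settle whether the ratio $2$ can be reached in expectation for public SOS valuations.

\subsection{Related Works}

For public SOS valuations, \cite{EFFGK19} give a lower bound of $2$ and a universally truthful $4$-approximation by random sampling, whose analysis needs only subadditivity. The ratio was improved to $2$ for binary signals \cite{AT21}, to $3.315$ in expectation \cite{LSZ22}, and to $3$ \cite{Fel26}. Subadditive valuations also appear in online versions of the problem \cite{MMR24}.

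The closest work to Theorem~\ref{thm:public} is \cite{Fel26}, and we use the same framework. Agents are visited in a random order and evaluated on the signals seen so far, and the first to meet a price wins. The analysis rearranges blocks of the order. A related random scan appears in impartial selection \cite{FK15}. The proof in \cite{Fel26} bounds the loss from a block by a sum of marginal contributions, which uses SOS. We use a different eligibility rule, different prices and a different counting lemma.

The closest works to Theorem~\ref{thm:private} are \cite{EGZ22,EFGMM23,EFMM24}. The best ratio among them is $5$, in expectation \cite{EFMM24}. From these papers we take the idea of comparing an agent with her rivals after resetting her signal, and the self-bounding condition. Our base price is a quadratic variant of the level at which the eating process of \cite{EFMM24} stops. The new ingredient is a way to resolve conflicts separately for each outcome of the coins. We are not aware of an earlier universally truthful constant factor in this model, or of an earlier super-constant lower bound for private subadditive valuations.

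\subsection{Organization}

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:ideas} explains the ideas behind the proofs. Section~\ref{sec:upper} proves Theorems~\ref{thm:private}, \ref{thm:public} and \ref{thm:upper}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Model and Preliminaries}\label{sec:model}

There are $n\ge2$ agents and one good. Agent $i$ has a signal $s_i\in[k]$ and a valuation $v_i:[k]^n\to\mathbb R_{>0}$ that is nondecreasing in every coordinate. With \emph{public} valuations she reports only $s_i$. With \emph{private} valuations she reports her \emph{type} $(s_i,v_i)$, which may be any pair with $v_i$ in the class considered. As in \cite{EFFGK19,EGZ22,Fel26}, the good may be left unallocated.

\paragraph{Resetting signals.}
Fix a profile $\sigs$. For $S\subseteq[n]$, let $v(S)$ be the value of $v$ after the signals outside $S$ are reset to $1$. We write $v^{-j}$ for the value after resetting $s_j$, and $v^{-ij}$ after resetting both $s_i$ and $s_j$. We write $v^{i\to z}$ for $v(z,\osigs)$, and $v^{i\to z,-j}$ if in addition $s_j$ is reset. Finally, $y_+=\max(y,0)$.

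\paragraph{Classes of valuations.}
A valuation $v$ is \emph{SOS} if the gain from raising one signal does not increase when the other signals are raised. It is \emph{self-bounding}, respectively \emph{subadditive}, if at every profile
\[
\sum_{j\in[n]}\big(v(\sigs)-v^{-j}\big)\le v(\sigs),
\qquad\text{respectively}\qquad
v(S\cup T)\le v(S)+v(T)\quad\text{for all }S,T.
\]
Under SOS, the set function $S\mapsto v(S)$ is nonnegative and submodular, so it has both properties.

Say that $j$ is \emph{dominant} for $v$ at $\sigs$ if $v^{-j}<v(\sigs)/2$. A subadditive valuation has at most one dominant agent at each profile, because $v(\sigs)\le v^{-j}+v^{-l}$ for $j\ne l$.

\subsection{Truthfulness}

Utilities are quasi-linear. A deterministic mechanism is \emph{truthful} if, whenever the others report truthfully, a truthful report maximizes each agent's utility and makes it nonnegative. A \emph{universally truthful} mechanism draws a deterministic truthful mechanism independently of the reports. A mechanism is \emph{truthful in expectation} if the same two conditions hold for expected utilities.

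\begin{lemma}[standard, see \cite{RT16,EGZ22,LMX26}]\label{lem:truth}
\leavevmode
\begin{enumerate}
\item[(a)] With public valuations, a deterministic rule in which a winner still wins after raising her signal can be implemented truthfully.
\item[(b)] With private valuations, suppose that each agent $i$ faces a price in $[0,\infty]$ that does not depend on her report. She wins and pays this price if and only if her reported value $v_i(\sigs)$ is at least the price. If there are never two winners, this is a truthful mechanism.
\item[(c)] With private valuations, fix a mechanism that is truthful in expectation and the types of all agents but $i$. If two types of $i$ give her values $v<v'$ and winning probabilities $x$ and $x'$, then $x\le x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), charge the winner her value at her lowest winning signal. In (b), a truthful report buys exactly when the true value is at least the price. For (c), adding the two incentive constraints gives $(v'-v)(x'-x)\ge0$.
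\end{proof}

\subsection{Approximation Ratio}

Let $\OPT=\max_i v_i(\sigs)$, and let $x_i$ be the probability that $i$ wins. A mechanism has \emph{ratio} $\rho$ if $\sum_i x_iv_i(\sigs)\ge\OPT/\rho$ on every instance and at every profile. We will bound winning probabilities with the following fact.

\begin{lemma}\label{lem:none}
Let $D\ge1$ and $\eta=1/(D+1)$. If independent events have probabilities $p_j\le\eta$ with $\sum_jp_j\le D\eta$, then with probability at least $1/e$ none of them occurs.
\end{lemma}
\begin{proof}
By concavity, $\ln(1-p_j)\ge(p_j/\eta)\ln(1-\eta)$. Hence $\prod_j(1-p_j)\ge(1-\eta)^D\ge1/e$.
\end{proof}

\section{Main Ideas of Our Techniques}\label{sec:ideas}

\subsection{Deferring Without Using One's Own Signal}

With private valuations, we post a price to each agent. In expectation, it is enough that the acceptance probabilities have a bounded sum. Universal truthfulness needs more: whenever two agents would accept, one of them must \emph{defer} to the other, and this decision cannot use her own report.

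The difficulty is that agent $i$, by raising her signal, may lift any number of rivals above their prices. She cannot defer to all of them. Neither can a rival defer only to the agents who lift her, because the mechanism cannot trust her account of where her value comes from.

\subsection{Quiet and Loud Signals}

We use the remaining agents as witnesses. A signal of $i$ is \emph{loud} for $j$ if it noticeably raises the sum of the top few values among the agents other than $i$ and $j$. Otherwise it is \emph{quiet}. The boundary between the two depends on the report of neither $i$ nor $j$. When $i$ has priority, $j$ defers if the signal of $i$ is loud, and $i$ defers if a quiet signal could lift $j$ to her price.

Few signals are loud, by self-bounding. A quiet signal lifts few agents, since otherwise they would witness each other's rise. The scales have to be matched with care. An agent's price has a random markup $\xi$, which is at most $t$ with probability proportional to $t^2$. She uses the top $\Theta(1/\xi^2)$ values as witnesses, so $O(1/\xi^2)$ signals are loud for her. A quiet signal lifts only $O(1/\xi)$ agents by a margin of order $\xi$, and this is summable over all scales of $\xi$.

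\subsection{Heavy Sides}

With public subadditive valuations, an agent's position in a random order splits the other signals into two sides. The better side supports half of her value, and we let her win only when that side comes first. If nobody wins, then exchanging the two sides of a suitable agent makes her the winner. This would suffice if all prices were at least $\OPT/3$. Our prices fall below that for at most one agent, and a second rearrangement of the order accounts for her.

\subsection{A Hidden Factor of Two}

A subadditive valuation may double when one more agent raises her signal. With private valuations, an agent can therefore pass for a member of a much larger group whose values are about half of hers. This caps her winning probability. Stacking about $\sqrt{2\log n}$ such groups gives the lower bound, and the upper bound shows that nothing worse can happen.

\section{Algorithms and Upper Bounds}\label{sec:upper}

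\subsection{Private Self-Bounding Valuations}

For a nonzero vector $u\ge0$, its \emph{level} $\Lambda(u)$ is the unique $\lambda>0$ such that
\[
\sum_l\,(u_l/\lambda-1)_+^2=1 .
\]
A zero or empty vector has level $0$. Let $\Top_m(u)$ be the sum of the $m$ largest coordinates of $u$, padded with zeros if needed. Both quantities are nondecreasing in $u$ and unaffected by zero coordinates. By Cauchy--Schwarz,
\begin{equation}\label{eq:top}
\Top_m(u)\le(m+\sqrt m)\,\Lambda(u).
\end{equation}
Define
\[
\lambda_i=\Lambda\big((v_l^{-i})_{l\ne i}\big)>0,
\qquad
\lambda_{ij}=\Lambda\big((v_l^{-ij})_{l\ne i,j}\big)\le\min(\lambda_i,\lambda_j).
\]

\begin{lemma}\label{lem:level}
For every $i$, we have $\sum_{j\ne i}(\lambda_i-\lambda_{ij})\le2\lambda_i$.
\end{lemma}
\begin{proof}
Let $b_l=v_l^{-i}$ and $a_l=(b_l/\lambda_i-1)_+$ for $l\ne i$, so that $\|a\|_2=1$. Put $g=a/(1+\|a\|_1)$. For every nonzero $u\ge0$, Cauchy--Schwarz gives $\sum_la_l(u_l/\Lambda(u)-1)\le1$, with equality at $u=b$. So $\Lambda(u)\ge\langle g,u\rangle$ for all $u\ge0$, and $\lambda_i=\langle g,b\rangle$. It follows that
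\[
\lambda_i-\lambda_{ij}\le g_jb_j+\sum_{l\ne i,j}g_l\,(b_l-v_l^{-ij}).
\]
Sum over $j$. The first terms add up to $\lambda_i$. The second terms add up to at most $\lambda_i$, by self-bounding at the profile $(1,\osigs)$.
\end{proof}

\paragraph{The mechanism.}
Let $\eta=1/106$. Each agent $j$ is \emph{retained} independently with probability $\eta$. A retained agent draws an independent \emph{markup} $\xi_j\in(0,1]$ with density $2\xi$. Let $m(\xi)=\lceil17/\xi^2\rceil$.

For a retained agent $j$ and $i\ne j$, call a signal $z\in[k]$ of agent $i$ \emph{quiet for $j$} if, with $m=m(\xi_j)$,
\begin{equation}\label{eq:quiet}
\Top_m\big((v_l^{i\to z,-j})_{l\ne i,j}\big)\le\Big(1+\frac1m\Big)\Top_m\big((v_l^{-ij})_{l\ne i,j}\big).
\end{equation}
The quiet signals form an initial segment $\{1,\dots,z_{ij}\}$ with $z_{ij}\ge1$. The number $z_{ij}$ depends on $\xi_j$, but not on the report of $i$ or of $j$.

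A retained agent $i$ \emph{defers} to another retained agent $j$ if at least one of the following holds:
\begin{enumerate}
\item[(A)] $\xi_j\le\xi_i$ and $s_j>z_{ji}$;
\item[(B)] $v_j^{i\to z_{ij}}\ge(1+\xi_j)\,\lambda_{ij}$.
\end{enumerate}
A retained agent $i$ who defers to nobody faces the price $(1+\xi_i)\lambda_i$. Every other agent faces an infinite price. Agents win and pay as in Lemma~\ref{lem:truth}(b).

\begin{lemma}\label{lem:feasible}
The mechanism has at most one winner and is universally truthful.
\end{lemma}
\begin{proof}
Suppose that $i$ and $j$ both win, with $\xi_i\le\xi_j$. Agent $j$ does not defer to $i$ by rule (A), so $s_i\le z_{ij}$. Then
\[
v_j^{i\to z_{ij}}\ge v_j(\sigs)\ge(1+\xi_j)\lambda_j\ge(1+\xi_j)\lambda_{ij}.
\]
Hence $i$ defers to $j$ by rule (B), a contradiction. Neither (A), (B) nor $\lambda_i$ involves the report of $i$, so Lemma~\ref{lem:truth}(b) applies for each outcome of the coins.
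\end{proof}

We now fix a retained agent $i$ and her markup $\xi_i$, and bound the expected number of agents to whom she defers. We scale the values so that $\lambda_i=1$, and write $b_l=v_l^{-i}$ for $l\ne i$. Thus
\begin{equation}\label{eq:unit}
\sum_{l\ne i}(b_l-1)_+^2=1 .
\end{equation}

\begin{lemma}\label{lem:loud}
In expectation, $i$ defers to at most $36\eta$ agents by rule (A).
\end{lemma}
\begin{proof}
Let $m=m(\xi_i)$. Let $T$ index the $\min(m,n-1)$ largest coordinates of $b$, and let $S=\Top_m(b)$. For $j\notin T\cup\{i\}$, put $d_j=\sum_{l\in T}(b_l-v_l^{-ij})$. If $s_j$ is not quiet for $i$, then $S>(1+1/m)(S-d_j)$, that is, $d_j>S/(m+1)$. Self-bounding gives $\sum_jd_j\le S$, so this happens for at most $m$ agents outside $T$.

Therefore $s_j>z_{ji}$ for at most $2m$ agents $j$, and this set is determined once $\xi_i$ is fixed. Each of them is retained with $\xi_j\le\xi_i$ with probability $\eta\xi_i^2$. Finally, $2m\xi_i^2\le36$.
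\end{proof}

For rule (B), let $J(\xi)$ be the set of agents $j\ne i$ for whom (B) would hold if $\xi_j=\xi$. It depends on no coin. We distinguish three kinds of agents:
\begin{gather*}
J_1(\xi)=\{j\ne i: b_j>1+\xi/2\},\qquad
J_2(\xi)=\{j\ne i:\lambda_{ij}<1-\xi/8\},\\
J_3(\xi)=J(\xi)\setminus\big(J_1(\xi)\cup J_2(\xi)\big).
\end{gather*}
The first are already valuable without the signal of $i$, and the second have a large effect on the level. The third kind are lifted by a quiet signal of $i$, and the next lemma shows that they are few.

\begin{lemma}\label{lem:quiet}
For every $\xi\in(0,1]$, we have $|J_3(\xi)|\le24/\xi+1$.
\end{lemma}
\begin{proof}
Let $K=\lceil12/\xi\rceil$ and $m=m(\xi)$, so that $m\ge17$ and $m\ge4/\xi^2+K$. For $j\in J_3(\xi)$, let $z_j$ be the value that $z_{ij}$ takes when $\xi_j=\xi$. Then
\[
v_j^{i\to z_j}\ge(1+\xi)(1-\xi/8)\ge1+3\xi/4 .
\]
Suppose that $|J_3(\xi)|\ge2K$. Let $P$ consist of the $K$ members with the smallest $z_j$, and let $Q$ consist of $K$ other members.

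\emph{Some member of $Q$ witnesses the rise of $P$.} Fix $l\in P$. By monotonicity, and by self-bounding at the profile $(z_l,\osigs)$,
\[
\sum_{j\in Q}v_l^{i\to z_j,-j}\ \ge\ \sum_{j\in Q}v_l^{i\to z_l,-j}\ \ge\ (K-1)\,v_l^{i\to z_l}\ \ge\ (K-1)(1+3\xi/4).
\]
Sum over $l\in P$ and average over $Q$. We obtain an agent $j\in Q$ such that the vector $c'=(v_l^{i\to z_j,-j})_{l\ne i,j}$ satisfies
\[
\sum_{l\in P}c'_l\ge(K-1)(1+3\xi/4).
\]

\emph{The signal $z_j$ is then not quiet for $j$.} Let $c=(v_l^{-ij})_{l\ne i,j}$, so that $c\le c'$ and $c_l\le b_l$. Pad $c$ and $c'$ with zeros, and let $U$ index the $m$ largest coordinates of $c$. By \eqref{eq:unit}, at most $4/\xi^2$ coordinates of $c$ exceed $1+\xi/2$. None of these is in $P$, because $P$ is disjoint from $J_1(\xi)$.

Since $m\ge4/\xi^2+K$, there is a set $U'\subseteq U$ of size $K$ that contains $U\cap P$ and on which $c_l\le1+\xi/2$. The set $(U\setminus U')\cup P$ has $m$ elements, so
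\[
\Top_m(c')-\Top_m(c)\ \ge\ (K-1)(1+3\xi/4)-K(1+\xi/2)\ =\ \frac{K\xi}4-1-\frac{3\xi}4\ \ge\ \frac54 .
\]
On the other hand, $\Lambda(c)\le1$, so \eqref{eq:top} gives $\Top_m(c)/m\le1+1/\sqrt m<5/4$. This contradicts \eqref{eq:quiet} for $z=z_j$. Hence $|J_3(\xi)|\le2K-1\le24/\xi+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:private}]
The expected number of agents to whom $i$ defers by rule (B) is $\eta\int_0^1 2\xi\,|J(\xi)|\,d\xi$. By \eqref{eq:unit}, Lemma~\ref{lem:level} and Lemma~\ref{lem:quiet}, respectively,
\begin{align*}
\int_0^12\xi\,|J_1(\xi)|\,d\xi&=\sum_{j\ne i}\min\{1,\,2(b_j-1)_+\}^2\le4,\\
\int_0^12\xi\,|J_2(\xi)|\,d\xi&=\sum_{j\ne i}\min\{1,\,8(1-\lambda_{ij})\}^2\le8\sum_{j\ne i}(1-\lambda_{ij})\le16,\\
\int_0^12\xi\,|J_3(\xi)|\,d\xi&\le49 .
\end{align*}
Together with Lemma~\ref{lem:loud}, agent $i$ defers to at most $105\eta$ agents in expectation, for every value of $\xi_i$. Given $\xi_i$, whether she defers to $j$ depends only on the coins of $j$, and has probability at most $\eta$. By Lemma~\ref{lem:none} with $D=105$, she defers to nobody with probability at least $1/e$.

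We now undo the scaling. Let $\lambda=\Lambda(v_1(\sigs),\dots,v_n(\sigs))$ and $a_i=(v_i(\sigs)/\lambda-1)_+\in[0,1]$. Since $\lambda_i\le\lambda$, agent $i$ can afford $(1+\xi_i)\lambda_i$ whenever $\xi_i\le a_i$. Therefore $x_i\ge\eta a_i^2/e$. Put $a=\max_ia_i$, so that $\OPT=\lambda(1+a)$. Using $\sum_ia_i^2=1$,
\[
\sum_ia_i^2\,v_i(\sigs)=\lambda\sum_ia_i^2(1+a_i)\ge\lambda(1+a^3)=(1-a+a^2)\,\OPT\ge\tfrac34\OPT .
\]
The ratio is thus at most $106\cdot e\cdot4/3<385$. Truthfulness is Lemma~\ref{lem:feasible}.
\end{proof}

Each $z_{ij}$ can be found by binary search, so the mechanism makes $O(n^3\log k)$ value queries.

\subsection{Public Subadditive Valuations}

\paragraph{The mechanism.}
For a nonempty set $S$, define
\[
w_l(S)=\max_{j\in S}v_l(\{j\}),\qquad
q_l(S)=\max\Big\{\frac{v_l(S)}2,\ \frac{v_l(S)+w_l(S)}3\Big\}.
\]
Since $w_l(S)\le v_l(S)$, we have
\begin{equation}\label{eq:q}
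q_l(S)\le\tfrac23\,v_l(S)\qquad\text{and}\qquad q_l(S)\le\max\{v_l(S)/2,\ w_l(S)\}.
\end{equation}
The \emph{price} of agent $j$ is $p_j=\max_lq_l([n]\setminus\{j\})$. It does not depend on $s_j$ and is nondecreasing in the other signals.

Let $A$ and $B$ partition $[n]\setminus\{j\}$. We call $A$ \emph{heavy for $j$} if $v_j(A)>v_j(B)$, or if $v_j(A)=v_j(B)$ and $A$ contains the smallest element of $[n]\setminus\{j\}$. Exactly one of $A$ and $B$ is heavy, and a superset of a heavy set is heavy.

Draw a uniformly random order of the agents. Agent $j$ \emph{claims} if her set $A$ of predecessors is heavy for her and $v_j(A\cup\{j\})\ge p_j$. The first agent who claims wins.

Suppose that the winner raises her signal. She still claims. For an earlier agent, the change can only raise the price and the value of the set of successors, so that agent still does not claim. By Lemma~\ref{lem:truth}(a), the mechanism is universally truthful.

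\paragraph{A counting lemma.}
Let $\F_j$ be the family of predecessor sets for which $j$ claims. It is closed under taking supersets within $[n]\setminus\{j\}$. Call such a family \emph{decisive} if it contains exactly one of each two complementary subsets of $[n]\setminus\{j\}$. Every $\F_j$ is contained in a decisive family, namely that of the heavy sets.

\begin{lemma}\label{lem:count}
Let the families $\F_j$ be closed under taking supersets, and let $i\ne b$ be two agents. Suppose that $\F_i$ is decisive and that $\F_b$ is contained in a decisive family. In a uniformly random order, let $\alpha$, $\beta$ and $\gamma$ be the probabilities that the first agent to claim is $i$, is $b$, or is a third agent. Then
\[
2\alpha+\beta+\gamma\ge1\qquad\text{and}\qquad3\alpha+2\gamma\ge1 .
\]
\end{lemma}
\begin{proof}
We write orders as sequences of agents and blocks. A block may be empty and always keeps its internal order. We repeatedly use that an agent who does not claim still does not claim when her set of predecessors shrinks. Let $\nu=1-\alpha-\beta-\gamma$ be the probability that nobody claims.

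If nobody claims in $A\,i\,B$, then $B\in\F_i$, and $i$ wins in $B\,i\,A$. So $\alpha\ge\nu$, which is the first inequality.

For the second, enlarging $\F_b$ can only decrease $\alpha$ and $\gamma$. We may therefore assume that $\F_b$ is decisive, and we take all probabilities with respect to this family. Reversing the order shows that $b$ claims with probability $1/2$. So $\delta=1/2-\beta$ is the probability that $b$ claims but does not win. We have $3\alpha+2\gamma=1+\alpha+2\delta-2\nu$, and it remains to prove that $2\nu\le\alpha+2\delta$.

Let $N_1$ be the set of orders in which nobody claims and $b$ precedes $i$. Let $N_2$ be the set of the other orders in which nobody claims. Among the orders in which $i$ wins, consider three disjoint sets:
\begin{itemize}
\item $W_0$: agent $b$ follows $i$ and claims;
\item $W_1$: agent $b$ precedes $i$, and the other predecessors of $i$ form a set in $\F_b$;
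\item $W_2$: agent $b$ precedes $i$, and the other predecessors of $i$ form a set not in $\F_b$.
\end{itemize}
Let $\varphi$ be the injection $X\,b\,Y\,i\,Z\mapsto Z\,i\,Y\,b\,X$.

\emph{Step 1: $|N_1|\le|W_0|$.} Let $X\,b\,Y\,i\,Z\in N_1$. In its image under $\varphi$, nobody in $Z$ claims. The predecessor sets of $i$ and of $b$ have been complemented, so both of them claim. The image lies in $W_0$.

\emph{Step 2: $|N_2|\le|W_1|$.} Let $\sigma=X\,i\,Y\,b\,Z\in N_2$. By decisiveness, $Z\in\F_b$ and $Y\cup\{b\}\cup Z\in\F_i$. So $i$ wins in $Y\,b\,Z\,i\,X$, and this order lies in $W_1$.

\emph{Step 3: $|N_2|\le|W_2|+|W_0|$.} Let $\sigma$ be as in Step 2. The set $X\cup\{i\}\cup Y$ is not in $\F_b$, while $[n]\setminus\{b\}$ is. Hence there is a unique way to write $Z=R\,a\,S$, with $a$ a single agent, such that
\[
X\cup\{i\}\cup Y\cup R\notin\F_b\qquad\text{and}\qquad X\cup\{i\}\cup Y\cup R\cup\{a\}\in\F_b .
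\]
Define $\psi(\sigma)=X\,b\,R\,i\,Y\,a\,S$. After $b$ is deleted from $\psi(\sigma)$, the shortest prefix in $\F_b$ ends at $a$. This recovers $a$ and then all the blocks, so $\psi$ is injective.

Suppose that $i$ claims in $\psi(\sigma)$. Each of her predecessors has only lost predecessors compared with $\sigma$, so $i$ wins. As $X\cup R\notin\F_b$, we get $\psi(\sigma)\in W_2$.

Suppose instead that $i$ does not claim in $\psi(\sigma)$. Then she claims in $\varphi(\psi(\sigma))=Y\,a\,S\,i\,R\,b\,X$. Again each of her predecessors has only lost predecessors compared with $\sigma$, so $i$ wins. Agent $b$ claims because $X\notin\F_b$. Thus $\varphi(\psi(\sigma))\in W_0$.

The three steps give
\[
2|N_1|+2|N_2|\le\big(|W_0|+|W_1|+|W_2|\big)+2|W_0|\le n!\,(\alpha+2\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:public}]
Scale the values so that $\OPT=v_o(\sigs)=1$ for an optimal agent $o$. Let $i$ maximize $q_i([n])$.

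We first show that $\F_i$ is decisive. Let $A$ be heavy for $i$, with complement $B$, and put $A'=A\cup\{i\}$. Then $v_i(A')\ge v_i(B)$. Subadditivity gives $v_i(A')\ge v_i([n])/2$. Every singleton lies in $A'$ or in $B$, so also $v_i(A')\ge w_i([n])$. By \eqref{eq:q}, $v_i(A')\ge q_i([n])\ge p_i$. Hence $\F_i$ consists of all the heavy sets.

Next we bound the prices. Let $y_j=v_o^{-j}$. Subadditivity gives $v_o(\{j\})\ge1-y_j$. For $j\ne l$, it follows that $p_j\ge q_o([n]\setminus\{j\})\ge(y_j+1-y_l)/3$. Adding the symmetric bound,
\begin{equation}\label{eq:pair}
p_j+p_l\ge2/3\qquad\text{for all }j\ne l .
\end{equation}
By \eqref{eq:q}, we have $v_i(\sigs)\ge\frac32q_i([n])\ge\frac32q_o([n])$. Since $p_j\ge y_j/2$, the two terms in the definition of $q_o([n])$ give
\begin{equation}\label{eq:ref}
v_i(\sigs)\ge\frac34
\qquad\text{and}\qquad
v_i(\sigs)\ge\frac{1+(1-y_j)}2\ge1-p_j\quad\text{for all }j .
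\end{equation}

Let $b$ have the lowest price among the agents other than $i$, and let $\mu=\min(p_b,1/3)$. An agent who claims has value at least her price. So if $b$ wins, the welfare is at least $\mu$. If a third agent wins, it is at least $2/3-\mu$, by \eqref{eq:pair} and the choice of $b$. If $i$ wins, it is at least $1-\mu$, by \eqref{eq:ref}. By Lemma~\ref{lem:count}, the expected welfare is at least
\[
(1-\mu)\alpha+\mu\beta+\big(\tfrac23-\mu\big)\gamma
=\mu\,(2\alpha+\beta+\gamma)+\big(\tfrac13-\mu\big)(3\alpha+2\gamma)\ge\tfrac13 .\qedhere
\]
\end{proof}

The allocation uses $O(n^2)$ value queries, and the payment is found by binary search. If the good must be allocated, as in \cite{LMX26}, it can go to the last agent when nobody claims. She then wins exactly when no earlier agent claims, which is still monotone in her signal.

\subsection{Private Subadditive Valuations}

\paragraph{The mechanism.}
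Let $L=\lceil\sqrt{2\log n}\,\rceil$ and $\kappa=2(1+1/L)$. Draw $m$ uniformly among the powers of two in $[1,2n]$, and put $D=2m(L+2)$. Retain each agent independently with probability $1/(D+1)$.

Let $\theta_i$ be the $m$-th largest coordinate of $(v_l^{-i})_{l\ne i}$. Let $\theta_{ij}(z)$ be the $m$-th largest coordinate of $(v_l^{i\to z,-j})_{l\ne i,j}$. In both cases we take $0$ if there are fewer than $m$ coordinates. Define
\[
F_i=\big\{j\ne i:\ \text{some }z\in[k]\text{ satisfies }\theta_{ij}(z)\le\theta_i\text{ and }v_j^{i\to z}\ge\kappa\,\theta_{ij}(z)\big\}.
\]
If $i$ is retained and no member of $F_i$ is, then $i$ faces the price $\kappa\theta_i$. Otherwise her price is infinite.

This price does not depend on her report. Suppose that $i$ and $j$ both win, with $\theta_j\le\theta_i$. Then $\theta_{ij}(s_i)\le\theta_j\le\theta_i$ and $v_j(\sigs)\ge\kappa\theta_j\ge\kappa\theta_{ij}(s_i)$. So $j\in F_i$, a contradiction. By Lemma~\ref{lem:truth}(b), the mechanism is universally truthful.

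\begin{lemma}\label{lem:fear}
For every $i$, we have $|F_i|\le D$.
\end{lemma}
\begin{proof}
We may assume that $m\le n-1$, so that $\theta_i>0$. Let $T$ index the $m$ largest coordinates of $(v_l^{-i})_{l\ne i}$. Set aside the members of $T$, and the agents who are dominant at $(1,\osigs)$ for the valuation of a member of $T$. This removes at most $2m$ agents.

For each remaining $j\in F_i$, choose a signal $z_j$ as in the definition of $F_i$. Then $\theta_i/2\le\theta_{ij}(z_j)\le\theta_i$. This range is covered by $L+1$ intervals of the form $[a,(1+1/L)a)$. It suffices to show that each interval contains $\theta_{ij}(z_j)$ for at most $2m$ of the remaining agents $j$.

Suppose that one interval has more, and let $P$ be the $m$ of these agents with the smallest $z_j$. More than $m$ others are left. So one of them, say $j$, is not dominant for $v_l$ at $(z_l,\osigs)$ for any $l\in P$. For all $l\in P$,
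\[
v_l^{i\to z_j,-j}\ge v_l^{i\to z_l,-j}\ge\tfrac12v_l^{i\to z_l}\ge\tfrac12\kappa a=(1+1/L)a .
\]
Hence $\theta_{ij}(z_j)\ge(1+1/L)a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:none} and \ref{lem:fear}, given $m$, each agent faces a finite price with probability at least $1/(e(D+1))=\Omega(1/(mL))$.

Scale the values so that $\OPT=1$, and let $M_r$ be the number of agents with value at least $\kappa^{-r}$. Since $M_0\ge1$ and $M_L\le n$, the product of the $L$ numbers $\kappa^{-r}M_r/M_{r+1}$ for $0\le r<L$ is at least $\kappa^{-L(L-1)/2}/n$. So some $r$ satisfies
\[
\kappa^{-r}\frac{M_r}{M_{r+1}}\ \ge\ \kappa^{-(L-1)/2}\,n^{-1/L}\ \ge\ e^{-1/2}\,2^{-\sqrt{2\log n}} .
\]
With probability $\Omega(1/\log n)$, we draw $m$ with $M_{r+1}<m\le2M_{r+1}$. Then $\theta_j<\kappa^{-r-1}$ for every $j$. Each of the $M_r$ agents with value at least $\kappa^{-r}$ can therefore afford the price $\kappa\theta_j$. The expected welfare is
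\[
\Omega\Big(\frac1{\log n}\cdot\frac{\kappa^{-r}M_r}{L\,M_{r+1}}\Big)=\Omega\Big(\frac{2^{-\sqrt{2\log n}}}{\log^{3/2}n}\Big).\qedhere
\]
\end{proof}

\section{Lower Bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Assume that $n\ge4$, and let $L\ge1$ be the largest integer with $2^{L(L+1)/2+1}\le n$. By maximality, $L>\sqrt{2\log n}-2$. We use $k=L+1$ signals.

\emph{The types.} Put $n_0=1$ and $n_{r+1}=2^{L-r}n_r$ for $0\le r<L$. These numbers add up to at most $2n_L=2^{L(L+1)/2+1}\le n$. Increase $n_L$ until they add up to $n$. Let $N_r=n_r+\dots+n_L$ and $a_r=2^{-r}(1+r/L)$. Note that $a_0=1$, $a_r\le2^{1-r}$ and $2a_{r+1}>a_r$.

An agent of \emph{type $r$} has signal $r+1$ and valuation
\[
f_r(\sigs)=\begin{cases}2a_r&\text{if more than $N_r$ agents have a signal of at least $r+1$,}\\ a_r&\text{otherwise.}\end{cases}
\]
This function is nondecreasing. It is subadditive because all its values lie in $[a_r,2a_r]$.

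\emph{The instance.} Assign the types uniformly at random, with exactly $n_r$ agents of type $r$. An agent of type $r$ then has value $a_r$, so $\OPT\ge1$.

Fix a mechanism that is truthful in expectation and an index $r<L$. Choose a uniformly random agent $j$ of type $r$, and change her type to $r+1$. Now $N_{r+1}+1$ agents have a signal of at least $r+2$. Her value becomes $2a_{r+1}>a_r$, so by Lemma~\ref{lem:truth}(c) her winning probability does not decrease.

Conditioned on the new assignment, $j$ is uniform among the $n_{r+1}+1$ agents of type $r+1$. Their winning probabilities add up to at most $1$. So the expected winning probability of $j$ is at most $1/(n_{r+1}+1)$ after the change, and hence also before it.

In the original assignment, the agents of type $r$ thus contribute at most $a_rn_r/n_{r+1}\le2^{1-L}$ to the expected welfare. The agents of type $L$ contribute at most $a_L=2^{1-L}$. Some assignment therefore has expected welfare at most $(L+1)2^{1-L}$, and the ratio is at least
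\[
\frac{2^{L-1}}{L+1}=\Omega\Big(\frac{2^{\sqrt{2\log n}}}{\sqrt{\log n}}\Big).\qedhere
\]
\end{proof}

\begin{thebibliography}{EFGMM23}

\bibitem[AT21]{AT21}
A.~Amer and I.~Talgam-Cohen.
Auctions with interdependence and SOS: improved approximation.
SAGT 2021. arXiv:2107.08806.

\bibitem[EFFGK19]{EFFGK19}
A.~Eden, M.~Feldman, A.~Fiat, K.~Goldner and A.~R.~Karlin.
Combinatorial auctions with interdependent valuations: SOS to the rescue.
EC 2019. arXiv:1903.08384.

\bibitem[EFGMM23]{EFGMM23}
A.~Eden, M.~Feldman, K.~Goldner, S.~Mauras and D.~Mohan.
Constant approximation for private interdependent valuations.
FOCS 2023. arXiv:2310.00958.

\bibitem[EFMM24]{EFMM24}
A.~Eden, M.~Feldman, S.~Mauras and D.~Mohan.
Private interdependent valuations: new bounds for single-item auctions and matroids.
EC 2024. arXiv:2402.12017.

\bibitem[EGZ22]{EGZ22}
A.~Eden, K.~Goldner and S.~Zheng.
Private interdependent valuations.
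SODA 2022. arXiv:2111.01851.

\bibitem[Fel26]{Fel26}
M.~Feldman.
When your signal matters to a rival: truthful auctions with interdependent values.
arXiv:2612.01633, 2026.

\bibitem[FK15]{FK15}
F.~Fischer and M.~Klimm.
Optimal impartial selection.
\emph{SIAM Journal on Computing}, 2015. arXiv:1310.8631.

\bibitem[LMX26]{LMX26}
P.~Loiseau, S.~Mauras and M.~Xu.
Complexity of auctions with interdependence.
arXiv:2603.18668, 2026.

\bibitem[LSZ22]{LSZ22}
P.~Lu, E.~Sun and C.~Zhou.
Better approximation for interdependent SOS valuations.
WINE 2022. arXiv:2210.06507.

\bibitem[MMR24]{MMR24}
S.~Mauras, D.~Mohan and R.~Reiffenh\"auser.
Optimal stopping with interdependent values.
EC 2024. arXiv:2404.06293.

\bibitem[MW82]{MW82}
P.~R.~Milgrom and R.~J.~Weber.
A theory of auctions and competitive bidding.
\emph{Econometrica}, 1982.

\bibitem[RT16]{RT16}
T.~Roughgarden and I.~Talgam-Cohen.
Optimal and robust mechanism design with interdependent values.
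\emph{ACM Transactions on Economics and Computation}, 2016.

\end{thebibliography}

\end{document}
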